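# Exponential damping and revival after a quench in a tilted atomic Ising chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the damping of the doublon oscillations that follow a sudden tilt of a one-dimensional Mott insulator. We work in the constrained Ising model, at a detuning $\delta$ large compared with the tunneling $J$. For chains of length $M$ with $|\delta/J|^2\ll M\ll|\delta/J|^{8/3}$, we prove that the doublon number is an exponentially damped sinusoid with rate $\gamma=(128/\pi)(J^6/|\delta|^5)\ln(2J^2M/\delta^2)$. This law survives averaging over the chain lengths produced by random holes. For $M\ll|\delta/J|^{12/5}$ the collapse is followed by a complete revival. The same calculation proves, at leading order, the conjectured $\rho^2\ln(1/\rho)$ decay rate of a dilute condensate of hard-core bosons.

---

A Mott insulator whose tilt $E$ per site is close to the interaction energy $U$ realizes an Ising chain with a nearest-neighbor constraint [1,2]. The same Hamiltonian, the detuned PXP model, describes blockaded Rydberg atoms and is regarded as non-integrable [3]. Meinert *et al.* [4] quenched such chains and observed decaying oscillations of the doublon number. They fitted exponentially damped sinusoids and, on the basis of simulations, attributed the decay to collective dephasing (see also Ref. [5]).

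Whether and how oscillations decay after a weak quench has been debated since their numerical observation in the mixed-field Ising chain [6]. Field-theoretical arguments predict that they persist [7], whereas truncated equations of motion [8] and tensor-network calculations [9] indicate decay. The work closest to ours is that of Lin and Motrunich [10]. They described the initial state as a condensate of quasiparticles of density $\rho$ and dropped all interactions except the hard core. From numerics and an analogy with the transverse-field Ising chain [11], they conjectured a rate proportional to $\rho^2\ln(1/\rho)$. To our knowledge, neither the neglect of interactions nor the rate has been established rigorously.

Here we obtain the damped sinusoid from the Hamiltonian, with its frequency and rate, for a range of long chains far from resonance. We adopt the condensate picture of Ref. [10], bound the effect of the interactions, and calculate the decay of the condensate. Complete proofs are in the Supplementary Material.

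For $J,|\delta|\ll U$, where $\delta=E-U$, an open chain of $M+1$ atoms is described by [1]

$$
H=-\delta N-\sqrt2J\,(V_++V_-),\qquad V_-=V_+^\dagger=\sum_{x=1}^MP_{x-1}b_xP_{x+1}. \tag{1}
$$

The hard-core boson $b_x^\dagger$ creates a doublon-hole pair on link $x$. We write $n_x=b_x^\dagger b_x$, $N=\sum n_x$ and $P_x=1-n_x$, with $P_0=P_{M+1}=1$ and $\hbar=1$. Adjacent links are never both occupied. The initial Mott state is the vacuum $|0\rangle$, and the doublon number is $N_{\rm d}(t)=\langle N(t)\rangle$. We define

$$
\varepsilon=\sqrt2J/|\delta|,\qquad \rho=\varepsilon^2,\qquad \nu=\rho M .
$$

The notation $a\ll b$ means that $a/b\to0$ as $\varepsilon\to0$.

Our main result is the following. *Let $\varepsilon\to0$ with $\varepsilon^{-2}\ll M\ll\varepsilon^{-8/3}$. For every fixed $T$, uniformly for $0\le t\le T/(|\delta|\varepsilon^6)$,*

$$
N_{\rm d}(t)=2\nu\left[1-e^{-\gamma t}\cos\omega t+o(1)\right], \tag{2}
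$$

$$
\omega=|\delta|+\frac{12J^2}{|\delta|}-\frac{96J^4}{|\delta|^3},\qquad
\gamma=\frac{128}{\pi}\frac{J^6}{|\delta|^5}\ln\frac{2J^2M}{\delta^2}. \tag{3}
$$

The number of excitations diverges in this limit. So does $\gamma t$ at the end of the time interval, which therefore contains the entire collapse.

The proof has two parts. The first compares Eq. (1) with freely hopping hard-core bosons prepared in a product condensate:

$$
H_0=2N-\sum_{x=1}^{M-1}(b_x^\dagger b_{x+1}+{\rm h.c.}),\qquad
\varphi=\bigotimes_x\left(\cos\varepsilon\,|0\rangle+\sin\varepsilon\,|1\rangle\right).
$$

Let $A_0(\tau)$ be the expectation of $B=(\varepsilon M)^{-1}\sum_xb_x$ in $\varphi_\tau=e^{-iH_0\tau}\varphi$. For small $\varepsilon$, all $\nu\ge1$ and all $t\ge0$,

$$
\frac{N_{\rm d}(t)}{2\nu}=1-{\rm Re}\left[e^{i\omega_*t}A_0(\tau)\right]
+O\left(\rho M^{1/2}+(\rho^6M^3\tau)^{1/8}\right), \tag{4}
$$

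where $\tau=\rho|\delta|t$ and $\omega_*=\omega+O(|\delta|\varepsilon^6)$. The interactions omitted from $H_0$ are as strong as its hopping. They are ineffective because slow particles in one dimension rarely touch, as is familiar from dilute ground states [12].

The second part determines the decay. For $\nu\to\infty$ and $\rho^2M\to0$, uniformly for $\rho^2\tau\le T$,

$$
A_0(\tau)=\exp\left(-\frac{16}{\pi}\rho^2\tau\ln\nu\right)+o(1). \tag{5}
$$

The logarithm has a simple interpretation in the semiclassical kink picture [13], which the proof does not use. The condensate emits pairs of Jordan-Wigner fermions with occupation $4\rho^2/k^2$ for $k\gg\rho$ [14]. Each pair reverses the sign of the condensate over a length $4k\tau$. Every octave of momentum between $\tau^{-1/2}$ and $M/\tau$ then contributes equally to the dephasing.

We draw four further consequences.

*Random holes.* Experimental chains are interrupted by empty sites [4]. Consider an infinite lattice with independent holes of concentration $p$, where $\varepsilon^{8/3}\ll p\ll\varepsilon^2$, and let each segment evolve under Eq. (1). The doublon number per site then obeys Eqs. (2) and (3) with $M$ replaced by $1/p$. Despite the broad distribution of lengths, the decay is a single exponential.

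*Revival.* For $\varepsilon^{-2}\ll M\ll\varepsilon^{-12/5}$, the full amplitude returns at

$$
t_{\rm R}=\frac{(M+1)^2|\delta|}{\pi J^2}. \tag{6}
$$

Equation (2) holds again with time counted from $t_{\rm R}$, apart from a constant phase in the cosine. The damping is thus reversible dephasing.

*Arbitrarily long chains.* For every $M\gg\varepsilon^{-2}$, including $M=\infty$,

$$
N_{\rm d}(t)/M=2\rho\,[1-\cos\omega t+o(1)]\qquad\text{for }t\ll\delta^4/J^5. \tag{7}
$$

*Hard-core bosons.* On the infinite lattice with Hamiltonian $H_0$ and initial state $\varphi$, for fixed $s\ge0$,

$$
\lim_{\rho\to0}\frac{\langle b_x(\tau)\rangle}{\langle b_x(0)\rangle}=e^{-16s/\pi}
\qquad\text{at }\tau=\frac{s}{\rho^2\ln(1/\rho)}. \tag{8}
$$

This is the low-density law conjectured in Ref. [10].

We finally compare with the description used in Ref. [4]. Its double-well formula reads $\omega^2=\delta^2+8J^2$. A long chain has $\omega^2=\delta^2+24J^2+O(J^4/\delta^2)$, so the leading shift is three times larger. The measured damping rate was fitted by a Lorentzian near resonance. Equations (3) and (7) show that the intrinsic rate falls off much faster in the wings. Our results are asymptotic and are not a fit to the published time traces, for which $\varepsilon\gtrsim0.2$. They also omit the trap and corrections to Eq. (1).

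In summary, we have proved an exponential damping law, with an explicit rate, for the constrained Ising chain far from resonance. The rate grows logarithmically with the chain length and is therefore a collective property. Two questions remain open: the resonant quench, and the eventual decay in a defect-free chain longer than $\varepsilon^{-8/3}$. Equation (8) suggests that the logarithm in Eq. (3) saturates at $\ln(1/\rho)$, but we have not proved this for Eq. (1).

---

## Supplementary Material: Exponential damping and revival after a quench in a tilted atomic Ising chain

### Notation and a uniform bound

Conjugation by $(-1)^N$ and time reversal leave $N_{\rm d}$ unchanged. In units $|\delta|=1$ we may therefore take $H=N+\varepsilon V$, with $V=V_++V_-$. We write $a\lesssim b$ for $a\le Cb$ with $C$ independent of $\varepsilon$, $M$ and $t$. The projector onto the constrained space is $\Pi$.

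Let $Z_x=1-2n_x$, $S_x=\prod_{z<x}Z_z$, $c_x=S_xb_x$ and $c(f)=\sum\bar f(x)c_x$. Then $H_0=\sum h_{xx'}c_x^\dagger c_{x'}$, where $h$ is the Dirichlet lattice Laplacian. Its eigenvectors are sine waves with $k=\pi j/(M+1)$ and energies $h(k)=2-2\cos k$. Since $c_xc_{x'}=c_x(c_{x'}-c_x)$, for each fixed $r$ we have

$$
\sum_xn_xn_{x+r}\le r^2H_0,\qquad n_r,\ n_{M+1-r}\le rH_0. \tag{S1}
$$

Energy conservation gives $N_{\rm d}=-\varepsilon\langle V\rangle\le2\varepsilon\sqrt{MN_{\rm d}}$. Hence, for all $M$ and $t$,

$$
N_{\rm d}\le4\nu. \tag{S2}
$$

We also use that, for any set $I$ of sites and any state,

$$
\sum_{x\in I}|\langle b_x\rangle|\le\sqrt{|I|\langle N\rangle}. \tag{S3}
$$

### Elimination of the fast oscillation

We apply a Schrieffer-Wolff transformation [10,15]. At each order, a term $O_q$ with $[N,O_q]=qO_q$ and $q\ne0$ is removed by adding $O_q/q$ to the generator. After finitely many steps,

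$$
e^GHe^{-G}=N+\sum_{j\ge1}\varepsilon^{2j}Q_j+O(M\varepsilon^{40}),\qquad [Q_j,N]=0,\qquad Q_1=[V_+,V_-].
$$

The generator $G$ is real and antisymmetric. It equals $\varepsilon(V_+-V_-)$ plus terms of order $\varepsilon^3$ and higher. All coefficients are nested commutators of $V_\pm$, so they are sums of finite-range terms and commute with $\Pi$. Each has norm $O(M)$, which gives the stated Taylor remainder. That remainder is negligible for $M,t\le\varepsilon^{-8}$, as we assume in this section.

On the constrained space, direct evaluation gives $Q_1=-M+6N-K_0$, where

$$
K_0=\Pi(H_0+Y)\Pi,\qquad Y=n_1+n_M+\sum_xn_xn_{x+2}. \tag{S4}
$$

This is a constrained XXZ chain [16]. We do not use its integrability.

Each higher $Q_j$ is the sum of a constant, a fermion bilinear, and local terms that vanish unless their support contains two particles. The bilinear is real, symmetric and translation invariant away from the ends. It is thus a polynomial in $h$ plus boundary terms. Let $\mu_j$ be the value of this polynomial at zero. By Eq. (S1), $Q_j-{\rm const}-\mu_jN$ lies between $\pm CH_0$. Up to a constant, the effective Hamiltonian on the constrained space is therefore

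$$
\omega_*N-\rho K,\qquad K=K_0+\rho W,\qquad \pm W\le CK_0, \tag{S5}
$$

with $\omega_*=1+\sum_j\mu_j\varepsilon^{2j}$.

The $\mu_j$ can be computed on a long ring of $L$ sites. There, $\|V_+^j|0\rangle\|^2$ equals $L$, $2L(L-3)$ and $6L(L-4)(L-5)$ for $j=1,2,3$. Fourth-order perturbation theory for the two lowest zero-momentum levels gives

$$
-L\varepsilon^2+3L\varepsilon^4\qquad\text{and}\qquad 1+(6-L)\varepsilon^2+(3L-24)\varepsilon^4 .
$$

Thus $\omega_*=1+6\varepsilon^2-24\varepsilon^4+O(\varepsilon^6)$.

The transformed initial state $\psi_0=e^G|0\rangle$ satisfies

$$
\|\psi_0-\varphi\|\lesssim\rho\sqrt M. \tag{S6}
$$

To see this, write $\varphi=e^{G_0}|0\rangle$ with $G_0=\varepsilon\sum(b_x^\dagger-b_x)$. Duhamel's formula bounds the difference by $\int_0^1\|(G-G_0)e^{sG_0}|0\rangle\|\,ds$. Each local term of $G-G_0$ maps this product state to a vector of norm $O(\rho)$. Each has zero mean by antisymmetry, so terms with disjoint supports give orthogonal vectors.

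The observable transforms as $e^GNe^{-G}=N-\varepsilon V-\varepsilon^2Q_1+O(M\varepsilon^3)$. The same expansion gives $\langle\psi_0|N|\psi_0\rangle=\nu[1+O(\varepsilon)]$. Moreover, $K_0\lesssim N$ and $|\langle V_--\sum b_x\rangle|\le\sqrt2\langle N\rangle$. Since $K$, $B$ and $\psi_0$ are real, we obtain

$$
\frac{N_{\rm d}}{2\nu}=1-{\rm Re}\left[e^{i\omega_*t}A(\tau)\right]+O(\varepsilon),\qquad
A(\tau)=\langle\psi_0|e^{iK\tau}Be^{-iK\tau}|\psi_0\rangle. \tag{S7}
$$

### Correlations of the condensate

Set $\sigma=\sin\varepsilon\cos\varepsilon$ and $\lambda=\cos2\varepsilon$, so that $4\sigma^2+\lambda^2=1$. In the state $\varphi$, for $x\ne x'$,

$$
\mathsf n_{xx'}=\langle c_{x'}^\dagger c_x\rangle=\sigma^2\lambda^{|x-x'|-1},\qquad
F_{xx'}=\langle c_{x'}c_x\rangle={\rm sgn}(x'-x)\,\mathsf n_{xx'},
$$

and $\mathsf n_{xx}=\sin^2\varepsilon$. The Fourier transforms of these kernels are

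$$
\hat n(k)=\frac{(1-\lambda)^2\cos^2(k/2)}{1-2\lambda\cos k+\lambda^2},\qquad
\hat f(k)=\frac{-2i\sigma^2\sin k}{1-2\lambda\cos k+\lambda^2}.
$$

By the method of images, $\mathsf n$ equals the multiplier $\hat n(k)$ in the sine basis plus a matrix of rank at most two. The latter is built from the vectors $\sigma\lambda^x$ and $\sigma\lambda^{M+1-x}$, with bounded coefficients when $\nu\ge1$. A geometric sum shows that the squared sine coefficients of these vectors are $O(\rho/(Mk^2))$. The occupation of each sine mode therefore obeys

$$
\langle n_k\rangle\lesssim\rho^2/k^2. \tag{S8}
$$

Put $u=e^{-ih\tau}$ and $\eta=\rho^2\tau$, and use $|u(k)-1|^2\lesssim\min(1,k^4\tau^2)$. The multiplier contributes $O(\eta)$ to $\|\mathsf n^{1/2}(u^\dagger-1)\|^2$, and the two boundary vectors contribute $O(\sqrt\eta)$. Hence

$$
\|\mathsf n^{1/2}(u^\dagger-1)\|\lesssim\eta^{1/4}\qquad(\eta\le1). \tag{S9}
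$$

### Reduction to free fermions

Define the contact operator $\mathcal C=Y+\sum_xn_xn_{x+1}$. We first show that, for any number of particles, a vector $\psi$ in the spectral subspace $[0,k_1^2]$ of $K_0$ or of $H_0$ satisfies

$$
\langle\psi|\mathcal C|\psi\rangle\lesssim k_1^3\|\psi\|^2. \tag{S10}
$$

Let $\beta=k_1^{-2}$. In the occupation basis, $H_0$ has non-positive off-diagonal entries. The operator $K_0$ is obtained from it by deleting configurations and adding a non-negative potential. Thus $0\le e^{-\beta K_0}\le e^{-\beta H_0}$ entry by entry. In either case $|\psi|\le e^{-\beta H_0}\xi$ entrywise, for some $\xi$ with $\|\xi\|\le e\|\psi\|$. As $\mathcal C$ is diagonal and non-negative, it suffices to treat $e^{-\beta H_0}\xi$.

Let $w_x$ be column $x$ of $e^{-\beta h/2}$, and let $\xi'=e^{-\beta H_0/2}\xi$. Commuting the annihilators through half of the heat operator gives

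$$
\|c_xc_{x+r}e^{-\beta H_0}\xi\|\le\|w_x\|\,\|c(w_{x+r}-w_x)\xi'\| .
$$

Here $\|w_x\|^2\lesssim\beta^{-1/2}$, and

$$
\sum_x\|c(w_{x+r}-w_x)\xi'\|^2\le r^2\langle\xi'|H_0|\xi'\rangle\le r^2\|\xi\|^2/\beta .
$$

For the two end sites, the Dirichlet condition gives $\|w_1\|^2=\|w_M\|^2\lesssim\beta^{-3/2}$. This proves Eq. (S10).

Next, let $\psi$ be constrained and $\xi$ arbitrary. Then

$$
\langle\psi|H_0\xi\rangle-\langle K_0\psi|\xi\rangle
=\langle(1-\Pi)H_0\psi|(1-\Pi)\xi\rangle-\langle\psi|Y\xi\rangle .
$$

A forbidden configuration is one hop away from at most two allowed ones. An allowed configuration has two forbidden hops for each pair of particles at distance two. Therefore $\|(1-\Pi)H_0\psi\|^2\le4\langle\psi|Y|\psi\rangle$. Since $1-\Pi\le\mathcal C$,

$$
|\langle\psi|H_0\xi\rangle-\langle K_0\psi|\xi\rangle|
\le3\langle\psi|\mathcal C|\psi\rangle^{1/2}\langle\xi|\mathcal C|\xi\rangle^{1/2}. \tag{S11}
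$$

We also need $\langle\Pi\xi|K_0|\Pi\xi\rangle\lesssim\langle\xi|H_0|\xi\rangle$. The quadratic form of $H_0$ is the sum of squared amplitude differences over all hops, plus the potential $n_1+n_M+2\sum n_xn_{x+1}$. Projecting $\xi$ can increase only the terms for hops between allowed and forbidden configurations. The total increase is at most $2\langle\xi|Y|\xi\rangle$, and Eq. (S1) gives the claim.

Now take $k_1=\Lambda\rho^2M$ with $\Lambda\ge1$. Let $\xi$ be the component of $\varphi$ with no fermion above $k_1$. By Eq. (S8),

$$
\|\xi-\varphi\|^2\lesssim1/\Lambda,\qquad \langle\xi|H_0|\xi\rangle\lesssim k_1^2/\Lambda. \tag{S12}
$$

Let $\psi_1$ and $\psi_2$ be the components of $\psi_0$ with energy at most $k_1^2$ for $K$ and $K_0$, respectively. Let $\psi_3$ be the corresponding component of $\varphi$ for $H_0$. Markov's inequality for $\xi$ and $\Pi\xi$, together with Eq. (S6), shows that each discarded weight is $O(1/\Lambda+\rho^2M)$.

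Evolve each component with its own Hamiltonian. Equations (S5), (S10) and (S11) give

$$
\left|\partial_\tau\|\psi_1-\psi_2\|^2\right|\lesssim\rho k_1^2\le k_1^3,\qquad
\left|\partial_\tau\|\psi_2-\psi_3\|^2\right|\lesssim k_1^3 .
$$

It follows that

$$
\|e^{-iK\tau}\psi_0-\varphi_\tau\|^2\lesssim\Lambda^{-1}+\rho^2M+\Lambda^3\rho^6M^3\tau .
$$

We choose $\Lambda=(\rho^6M^3\tau)^{-1/4}$. Both states have $\langle N\rangle\lesssim\nu$, while $B^\dagger B\le N/\nu$ and $BB^\dagger\le(N+1)/\nu$. So $|A-A_0|$ is at most a constant times the distance between the states.

With Eq. (S7), this proves Eq. (4) when $\rho^2M\le1$ and $\rho^6M^3\tau\le1$. These conditions imply $M,t\le\varepsilon^{-8}$. If either fails, Eq. (4) follows trivially from Eqs. (S2) and (S3).

### The order parameter as a Gaussian overlap

The $2M$ Majorana operators $c_x+c_x^\dagger$ and $i(c_x^\dagger-c_x)$, together with the parity $\Theta=S_{M+1}$, anticommute pairwise. Introduce an auxiliary spin in the state $\sigma^z=1$. Multiply these $2M+1$ operators by its $\sigma^x$, and adjoin its $\sigma^y$. Both linear and bilinear expressions in the original operators then become bilinears in $2M+2$ Majoranas. In this representation

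$$
\varphi=e^{\varepsilon(c_1^\dagger-c_1)}\cdots e^{\varepsilon(c_M^\dagger-c_M)}|0\rangle
$$

is a pure Gaussian state, and so is $\varphi_\tau$. Let $\Gamma_\tau$ be its real orthogonal covariance matrix, and let $\Delta$ denote the change of a quantity since $\tau=0$.

After normal ordering, every term in a matrix element of $\Delta\Gamma$ between unit vectors contains a vector $c((u^\dagger-1)f)\varphi$ with $\|f\|\le1$. Equation (S9) thus gives

$$
\|\Delta\Gamma\|\lesssim\eta^{1/4}. \tag{S13}
$$

Pure Gaussian states of equal parity satisfy $|\langle\Phi|\Phi'\rangle|^4=|\det[(\Gamma+\Gamma')/2]|$ [17]. Let $a$ be a real unit combination of the $2M+1$ operators above. Then $S_ya$ is a Gaussian unitary. It acts on the Majoranas by an orthogonal matrix $O$, which differs by rank two from the sign reversal of the sites $x<y$. The overlap formula becomes

$$
|\langle S_ya\rangle_\tau|^8=\det(1-D^TD),\qquad D=\tfrac12(\Gamma_\tau-O\Gamma_\tau O^T). \tag{S14}
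$$

We apply this to the unit combination

$$
a_y=2\sigma\sum_{x\ge y}\lambda^{x-y}(c_x+c_x^\dagger)+\lambda^{M+1-y}\Theta .
$$

The operator $R_y=S_ya_y$ obeys

$$
R_y=2\sigma(b_y+b_y^\dagger)+\lambda Z_yR_{y+1},\qquad R_{M+1}=1 .
$$

By induction, $R_y$ is Hermitian and $R_y\varphi=\varphi$. Hence $O\Gamma_0O^T=\Gamma_0$, and $\Gamma_\tau$ may be replaced by $\Delta\Gamma$ in $D$. In particular, $\|D\|\lesssim\eta^{1/4}$.

Let $\|\cdot\|_y$ be the Hilbert-Schmidt norm of the two matrix blocks that connect $x<y$ with $x\ge y$. The corresponding blocks of $\Delta\Gamma$ have squared norm $8(\|\Delta F\|_y^2+\|\Delta\mathsf n\|_y^2)$. The matrix $\Delta\mathsf n$ has rank at most four, because the multiplier $\hat n$ commutes with $u$. The two additional Majoranas and the rank-two part of $O$ also contribute bounded rank. All these contributions have operator norm $O(\eta^{1/4})$, so

$$
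\|D\|_{\rm HS}=\sqrt8\,\|\Delta F\|_y+O(\eta^{1/4}).
$$

For small $\eta$, the expectation $\langle R_y\rangle_\tau$ is real, starts at 1 and cannot vanish. Expanding the logarithm of Eq. (S14) gives

$$
\langle R_y\rangle_\tau=\exp\left\{-\left[1+O(\eta^{1/2})\right]\left[\|\Delta F\|_y+O(\eta^{1/4})\right]^2\right\}. \tag{S15}
$$

### Spreading of the pair correlations

Fix $T>0$ and a small $\theta>0$, and let $\nu\to\infty$ with $\rho^2M\to0$. We show that, uniformly for $\eta\le T$ and for $y$ farther than $40\theta M$ from the ends,

$$
\|\Delta F\|_y=[1+o(1)]\left(\frac{16}{\pi}\eta\ln\nu\right)^{1/2}+\mathcal R+o(1). \tag{S16}
$$

The remainder $\mathcal R$ is bounded in terms of $T$ and $\theta$, and is $O(\sqrt\theta)$ when $T=\theta^2$.

*Momentum cutoff.* We have $\Delta F=uFu-F$. Set $k_1=\theta\rho^2M/T$, and let $\chi$ be a smooth even cutoff equal to 1 for $|k|\le k_1$ and to 0 for $|k|\ge2k_1$. The Cauchy-Schwarz inequality gives $\|Ff\|^2\le\langle f,\mathsf nf\rangle$ for real $f$. Thus $\|F\|^2_{\rm HS}\le\nu$, and by Eq. (S8), replacing $F$ with $\chi F\chi$ costs $O(\sqrt{T/\theta})$ in Hilbert-Schmidt norm.

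*Removal of the boundaries.* Let $d=8\theta M\ge8k_1\tau$. On the infinite line, integration by parts bounds the kernels of $u\chi$ and $\chi$ by $C_jk_1(k_1|r|)^{-j}$ for $|r|\ge d$ and every $j$. Their Dirichlet kernels are the corresponding image sums.

Truncate these kernels, and that of $F$, at distance $d$. Since $k_1d\propto\nu^2$ and $\rho d\propto\nu$, the Hilbert-Schmidt error vanishes faster than any power of $1/\nu$. After truncation, the blocks across $y$ involve only sites within $4d$ of $y$. They therefore coincide with their infinite-line counterparts.

The untruncated infinite-line kernel $q(r)$ has Fourier transform

$$
\hat q(k)=\hat f(k)\chi(k)^2\left(e^{-2i\tau h(k)}-1\right).
$$

Truncation changes it by $O(\sqrt\rho\,\nu^{-j})$ in $\ell^2$. Integration by parts also gives $|q(r)|\le C_jk_1(\rho|r|)^{-j}$ for $|r|\ge3d$. Exactly $|r|$ entries at separation $r$ cross the cut. Up to $o(1)$, we must therefore evaluate

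$$
\|q\|_*=\Big(\sum_r|r|\,|q(r)|^2\Big)^{1/2}.
$$

*Evaluation.* Split $\hat q$ with a smooth cutoff at $k_0=\tau^{-1/2}$. We use $|\partial_k^j\hat f|\lesssim\rho/|k|^{j+1}$ and $\|q\|_*^2\lesssim\|\hat q\|_2\|\partial_k\hat q\|_2$.

The low-momentum part is $O(\rho\tau|k|)$, with derivative $O(\rho\tau)$. Its squared $*$-norm is $O(\rho^2\tau^2k_0^2)=O(\eta)$. In the high-momentum part, the term without the exponential has squared $*$-norm $O(\rho^2/k_0^2)=O(\eta)$.

There remain the oscillating terms $q_+$ and $q_-$, with positive and negative momenta. For $q_+$ and $r\le0$, the derivative of the phase $kr-2\tau h(k)$ has modulus $|r|+4\tau\sin k$. Two integrations by parts give

$$
|q_+(r)|\lesssim\int_{k_0}^\infty\frac{\rho\,dk}{k^3(|r|+\sqrt\tau)^2}\lesssim\frac{\rho\tau}{(|r|+\sqrt\tau)^2}.
$$

Hence $\sum_{r<0}|r||q_+(r)|^2=O(\eta)$, and the mirror statement holds for $q_-$. The signed first moment follows from Parseval's identity:

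$$
\sum_rr|q_+(r)|^2=\int\frac{dk}{2\pi}\,4\tau\sin k\,|\hat q_+(k)|^2
=[1+o(1)]\frac8\pi\,\eta\ln_+(k_1\sqrt\tau)+O(\eta+\eta^2).
$$

Here $\ln_+=\max(\ln,0)$, and we used $|\hat f|^2=(4\rho^2/k^2)[1+o(1)+O(\rho^2/k^2)]$. The term $q_-$ contributes the same amount on $r<0$.

Finally, $k_1\sqrt\tau=\nu\theta\sqrt\eta/T$. Replacing $\eta\ln_+(k_1\sqrt\tau)$ by $\eta\ln\nu$ costs at most $\eta|\ln(\theta\sqrt\eta/T)|$. This is bounded, and it is at most $\theta^2$ when $T=\theta^2$. Equation (S16) follows.

### Decay of the order parameter

Divide the chain into blocks $I=[y,y+\ell)$ of length $\ell=\lceil\theta^{1/4}/\rho\rceil$. Define $c_I=\ell^{-1}\sum_{x\in I}c_x$ and $N_I=\sum_{x\in I}n_x$. For $x\in I$, the operator $S_x-S_y$ vanishes when the block is empty. Thus

$$
\sum_{x\in I}|\langle(S_x-S_y)c_x\rangle_\tau|\le2\sqrt\ell\,\langle N_I\rangle_\tau .
$$

Sum over the blocks and use Eq. (S3) near the ends. This gives

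$$
A_0(\tau)=\varepsilon^{-1}\,\overline{\langle S_yc_I\rangle_\tau}+O(\theta^{1/8})+o(1), \tag{S17}
$$

where the bar averages over the blocks to which Eq. (S16) applies.

First suppose $\eta\le\theta^2$, and put $z=c_I-\varepsilon a_y$. We have $c_x\varphi=\tan\varepsilon\,S_xP_x\varphi$ and $a_y\varphi=S_y\varphi$, so $\|z\varphi\|^2\lesssim\rho^2\ell$. The operator $z$ is linear in the Majoranas, with squared coefficient norm $O(1/\ell)$. By Eq. (S13),

$$
\|z\varphi_\tau\|^2\lesssim\rho^2\ell+\eta^{1/4}/\ell\lesssim\rho\,\theta^{1/4}.
$$

We may thus replace $\varepsilon^{-1}S_yc_I$ by $R_y$ in Eq. (S17). Equations (S15) and (S16), the latter with $T=\theta^2$, then give Eq. (5) up to an error $O(\theta^{1/8})$.

Now suppose $\theta^2\le\eta\le T$. By Eq. (S16), $\|\Delta F\|_y\to\infty$ uniformly. Write $c_I=(a'+ia'')/(2\sqrt\ell)$ with real unit combinations $a'$ and $a''$. Their matrices $D$ differ from that of $R_y$ by matrices of bounded rank and norm, so $\|D\|_{\rm HS}\to\infty$. Since $\det(1-D^TD)\le e^{-\|D\|_{\rm HS}^2}$, both expectations in Eq. (S14) tend to zero. The first term of Eq. (S17) therefore vanishes, as does the exponential in Eq. (5).

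Letting $\theta\to0$ after the limit proves Eq. (5).

For $M\ll\varepsilon^{-8/3}$ and $\eta\le T$, the error in Eq. (4) vanishes. Replacing $\omega_*$ by $\omega$ costs $O(\varepsilon^6te^{-\gamma t})=O(1/\ln\nu)$. This proves Eqs. (2) and (3).

### Ensembles, revival and infinite chains

*Random holes.* The segment lengths are geometrically distributed. As $C\to\infty$, all but a vanishing fraction of the sites lie in segments with $1/(Cp)\le M\le C/p$. For these segments, $\ln\nu=[1+o(1)]\ln(\rho/p)$ and Eq. (2) applies uniformly. Equation (S2) bounds the contribution of the others.

*Revival.* At $\tau_{\rm R}=2(M+1)^2/\pi$, every allowed momentum has $k^2\tau_{\rm R}\in2\pi\mathbb Z$. For $k\le k_1$ we have $0\le k^2-h(k)\lesssim k_1^2h(k)$. Equation (S12) then gives

$$
\|\varphi_{\tau_{\rm R}}-\varphi\|^2\lesssim\Lambda^{-1}+\Lambda^3\rho^8M^6 .
$$

If $\rho^6M^5\to0$, this vanishes for slowly growing $\Lambda$. The error in Eq. (4) also vanishes up to $\tau_{\rm R}+T/\rho^2$. Hence $A_0(\tau_{\rm R}+\tau)=A_0(\tau)+o(1)$, which proves the revival at the time given in Eq. (6).

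*Hard-core bosons.* Take $M\simeq\rho^{-2}[\ln(1/\rho)]^{-1/2}$. By the Lieb-Robinson bound [18], sites farther than $C[\tau+\ln(1/\rho)]$ from the ends have the infinite-chain value of $\langle b_x\rangle$, up to $o(\varepsilon)$. At the time in Eq. (8) we have $\tau\ll M$, so the other sites are negligible by Eq. (S3). Since $\ln\nu/\ln(1/\rho)\to1$, Eq. (5) implies Eq. (8).

*Arbitrarily long chains.* Let $t\ll\varepsilon^{-5}$, and choose $M_0$ with $\max(\tau,\varepsilon^{-2})\ll M_0\ll\varepsilon^{-3}$. For $\varepsilon^{-2}\ll M\le M_0$, the reduction to free fermions and Eq. (5) give $A(\tau)\to1$.

For $M_0\le M\le\varepsilon^{-8}$, apply the preceding Lieb-Robinson argument to the finite-range generators $G$ and $K$. It shows that $A(\tau)$ differs by $o(1)$ from its value at $M_0$. Equation (S7) then gives Eq. (7) for all $M\le\varepsilon^{-8}$.

For $M\ge\varepsilon^{-8}$, the Lieb-Robinson bound for $H$ shows that the ends affect a fraction $O(\varepsilon^3)$ of the sites. Thus $N_{\rm d}/M$ is independent of $M$ up to $o(\rho)$, which completes the proof of Eq. (7).
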